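# Integral criteria for naked singularity formation in gravitational collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a necessary and sufficient condition for the central singularity of a spherical collapse to be visible from a prescribed shell, and hence from infinity. It needs only the null energy condition, and it replaces the differential inequality for supersolutions by an integral one. Under a monotonicity hypothesis, which dust satisfies, it becomes a variational formula for the first escaping ray. For dust we deduce that global nakedness is a monotone and convex property of the collapse times, and we obtain explicit bounds with optimal constants. We also extend the local classification of endstates to the critical value, to a logarithmic neighbourhood of it, and to spacetimes without symmetry, including those of Szekeres.

## 1. Introduction

Matter collapsing from regular data can form a focusing singularity that emits light [3, 4]. Any assessment of Cosmic Censorship needs a way of telling which data do so.

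Giambò, Giannoni, Magli and Piccione [1] proved that a spherical central singularity is naked exactly when the radial null geodesic equation has a supersolution below the apparent horizon. They assume the weak energy condition and a lower bound on the radial stress. Together with [2], this classified a large family of solutions with Taylor-expandable data, and the method remains in use [10].

Three questions lie beyond these results. The first is visibility from infinity, for which sufficient conditions are known in dust [4, 5, 6]. That of Jhingan and Kaushik [6] concerns marginally bound clouds. It requires the collapse time $t_s$ and the mass $m$ to satisfy $dt_s/dm>c_*$ on every shell, where
$$c_*=\frac{26+15\sqrt3}{3}.$$
The second question is the critical value of the local classification. It is excluded in [7, Corollary 4] and falls between Theorems 5.2 and 5.5 of [2]. The third is the loss of symmetry. Nolan and Debnath [8] showed that the radial geodesics used in earlier work on Szekeres collapse, such as [9], do not exist in general, and they left open the case without axial symmetry.

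We approach all three by measuring time on each shell with that shell's own retarded time. The energy condition then makes the geodesic equation monotone, which gives a stronger form of the theorem of [1] (Theorem 2.3). For dust we obtain an exact criterion for global visibility in terms of the data (Theorem 3.3). In particular, the undifferentiated inequality $t_s-t_s(0)\ge c_*m$ suffices, both for marginally bound clouds and for clouds released from rest (Theorem 3.4). Comparison with dust then settles the other two questions (Theorem 3.8, Corollaries 3.10 and 3.11).

## 2. The visibility of the central singularity

Consider the line element
$$ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+R^2d\Omega^2,$$
smooth for $0<r\le b$, $0<t<t_s(r)$. The singularity curve $t_s$ is continuous and $t_s(0^+)=t_0>0$. A dot denotes $\partial_t$ and a prime $\partial_r$. Put
$$k=e^{-\nu}\partial_t+e^{-\lambda}\partial_r,\qquad u=-e^{-\nu}\dot R,\qquad Y=e^{-\lambda}R',\qquad \theta=k(R)=Y-u .$$
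The mass is given by $1-2m/R=Y^2-u^2$. Outgoing radial null geodesics solve
$$dt/dr=\varphi(r,t):=e^{\lambda-\nu}.\tag{2.1}$$

We make two assumptions in this section.

- **(H1)** $\mathrm{Ric}(k,k)\ge0$. In comoving coordinates this reads $\epsilon+p_r\ge0$.
- **(H2)** For each $r$ there is $t_h(r)\in(t_0,t_s(r))$ such that $\theta>0$ for $t_0\le t<t_h(r)$ and $\theta=0$ at $t_h(r)$.

As in [1], non-central shells thus meet the apparent horizon before they become singular. The inequality $t_h>t_0$ is plainly necessary for the rays defined next to exist. We do not assume that $t_h$ is continuous.

**2.1. Definition.** A *singular ray* is a solution of (2.1) on $(0,b]$ with $t_0<t(r)<t_h(r)$. If one exists, the singularity is *visible from $b$*.

The singularity is naked in the sense of [1] when it is visible from some shell. If $b$ is the surface of a collapsing star with Schwarzschild exterior, visibility from $b$ means that a singular ray leaves the star with $R>2m$. This is global nakedness.

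For $t_0\le t<t_h(r)$ define
$$w(r,t)=\int_{t_0}^t\frac{e^\nu}{\theta}(r,\bar t)\,d\bar t .$$
On the surface of a star, $w$ is the exterior retarded time up to a constant. The next lemma is a comoving version of a monotonicity that is familiar in double null coordinates [11].

**2.2. Lemma.** *The functions $(r,w)$ are coordinates mapping $\{t_0\le t<t_h\}$ onto $(0,b]\times[0,\infty)$. Along any curve $t(r)$,*
$$\frac{dw}{dr}-f(r,w)=\frac{e^\nu}{\theta}\Big(\frac{dt}{dr}-\varphi\Big),\tag{2.2}$$
*where $f$ is smooth and*
$$f(r,0)=\frac{e^\lambda}{\theta}(r,t_0)>0,\qquad \frac{\partial f}{\partial w}=\kappa:=\frac{Re^\lambda\,\mathrm{Ric}(k,k)}{2\theta}\ge0 .$$

*Proof.* Since $\theta$ is smooth and vanishes at $t_h(r)$, the integral defining $w$ diverges there. This gives the first claim.

Let $L=e^\lambda k=\partial_r+\varphi\partial_t$ and $f=Lw$. Then (2.2) and the value of $f(r,0)$ are immediate. We have $\nabla_kk=(e^{-\lambda}\nu'+e^{-\nu}\dot\lambda)k$. Raychaudhuri's equation $\nabla^2R(k,k)=-\frac R2\mathrm{Ric}(k,k)$ therefore reads
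$$L\theta=(\nu'+\varphi\dot\lambda)\,\theta-\tfrac12Re^\lambda\,\mathrm{Ric}(k,k).\tag{2.3}$$
Using $\dot w=e^\nu/\theta$ and $L\nu+\dot\varphi=\nu'+\varphi\dot\lambda$, we get
$$\partial_wf=\dot f/\dot w=L\log\dot w+\dot\varphi=\nu'+\varphi\dot\lambda-L\log\theta=\kappa .\qquad\square$$

For measurable $y\ge0$ set
$$(\mathcal Fy)(r)=\int_0^rf(\rho,y(\rho))\,d\rho\in[0,\infty],$$
with $f(\rho,\infty)=\sup_wf(\rho,w)$. The operator $\mathcal F$ preserves order, so the iterates $\mathcal F^n0$ increase to a limit $W$. For $0<a<b$ and continuous $y:[a,b]\to[0,\infty)$, set
$$J(a,y)=\int_a^b\exp\Big(\int_r^b\kappa(\rho,y(\rho))\,d\rho\Big)\big[f(r,y(r))-y(r)\,\kappa(r,y(r))\big]\,dr .$$

**2.3. Theorem.** *The following are equivalent:*

1. *the singularity is visible from $b$;*
2. *some measurable $y:(0,b]\to[0,\infty)$ satisfies $y\ge\mathcal Fy$;*
3. *$W(b)<\infty$.*

*When they hold, $w=W(r)$ is the earliest singular ray. If $\kappa$ is non-decreasing in time on each shell, then*
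$$W(b)=\sup_{a,y}J(a,y)\quad\text{in }(0,\infty].\tag{2.4}$$
*In that case the singularity is visible from $b$ if and only if $J$ is bounded above.*

*Proof.* A singular ray satisfies $y(r)=y(a)+\int_a^rf(\rho,y)\,d\rho$ with $y(a)\ge0$. Letting $a\to0$ gives (2). If (2) holds, then $\mathcal F^n0\le y$ by induction. Hence $W\le y$, which gives (3).

Assume (3). The function $W$ is non-decreasing, hence finite, and $W=\mathcal FW$ by monotone convergence. So $W$ is continuous and positive, and it solves $W'=f(r,W)$. By Lemma 2.2 it is a singular ray. We have just seen that it lies below every other one.

Now let $\kappa$ be non-decreasing, so that $f$ is convex in $w$. We use Kalaba's device of writing a convex equation as a maximum of linear ones [12]. Observe that $J(a,y)=j(b)$, where
$$j'=f(r,y)+\kappa(r,y)(j-y),\qquad j(a)=0 .$$
If $W(b)<\infty$, convexity gives $(W-j)'\ge\kappa(r,y)(W-j)$, and $W(a)>j(a)$. Thus $W(b)\ge\sup J$ in all cases.

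Suppose that $C=\sup J$ is finite. Let $W_a$ solve $W_a'=f(r,W_a)$ with $W_a(a)=0$, and fix $N>C$. If $W_a$ reached $N$ at some $r_N\le b$, we could take $y=W_a$ up to $r_N$ and $y=N$ afterwards. Then $j(r_N)=N$, and $(j-N)'\ge\kappa(j-N)$ beyond $r_N$. This would give $J\ge N$, which is false.

Hence $W_a$ exists on $[a,b]$, and $W_a(b)=J(a,W_a)\le C$. As $a\downarrow0$ the $W_a$ increase to a function $y\le C$, and $y=\mathcal Fy$ by monotone convergence. Therefore $W(b)\le C$. $\square$

**2.4. Remark.** A *sub-horizon supersolution* (SHS) in the sense of [1] is a curve with $t(0^+)=t_0$, $t<t_h$ and $dt/dr\ge\varphi$. By (2.2) it satisfies condition (2). So Theorem 2.5 of [1] follows, with no lower bound on $R^2p_r$ and no regularity of the horizon.

**2.5. Remark.** For a perfect fluid, $\kappa=4\pi R^2e^\lambda(\epsilon+p)/(R\theta)$, and energy conservation gives $\partial_t[R^2e^\lambda(\epsilon+p)]=R^2e^\lambda\dot p$. Thus (2.4) holds whenever $p$ does not decrease and $R\theta$ does not increase along the flow. This includes all collapsing dust.

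Simple choices of $y$ give tests that do not refer to any matter model. Let $w_1=\mathcal F0$, an integral over the slice $t=t_0$, and suppose that it is finite. Otherwise the singularity is not naked, by (3).

**2.6. Corollary.**

*(a) Let $\kappa^*(r)$ be the maximum of $\kappa$ over $0\le w\le2w_1(r)$. If $\int_0^r\kappa^*w_1\,d\rho\le\frac12w_1(r)$ for all $r\le b$, the singularity is visible from $b$.*

*(b) If $\kappa$ is non-decreasing in time and $\int_0^b\exp\big(\int_r^b\kappa(\rho,0)\,d\rho\big)\,dw_1(r)=\infty$, the singularity is not naked.*

*Proof.* In (a), $\mathcal F(2w_1)\le w_1+2\int_0^r\kappa^*w_1\,d\rho\le2w_1$. In (b), take $y=0$ in (2.4) and note that the divergence does not depend on $b$. $\square$

## 3. Spherical and non-spherical examples

### 3.1. Dust clouds

Here $\nu=0$ and $\varphi=R'/Y$. The data $m>0$, $Y>0$ and $t_s$ are smooth functions of $r\in(0,b]$, with $m'\ge0$. They tend to $0$, $1$ and $t_0$ at the centre, where no differentiability is assumed. The solution is
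$$t_s-t=\tau(m,Y,R):=\int_0^R\frac{d\sigma}{u},\qquad u(m,Y,\sigma)=\sqrt{Y^2-1+2m/\sigma}.$$
By a *cloud* we mean such a solution with $u>0$ and $R'>0$ for $0<t<t_s$, and with $R\to0$ uniformly as $r\to0$. Letting $R\to0$ in $R'=u(t_s'-\tau_mm'-\tau_YY')$ shows that $t_s'\ge0$. Put
$$T(r)=\int_0^r\frac{dt_s}{Y}.$$

Let $\mathcal D$ be the set of triples $(m,Y,R)$ with $m,Y>0$, $R>2m$ and $u>0$. On $\mathcal D$ we have $0<\theta<Y$. Define there
$$x=\sqrt{\frac R{2m}},\qquad\chi=\int_0^R\frac{d\sigma}{\sigma u},\qquad P=\frac1m\Big(\tau+\frac R\theta\Big),$$
$$Z=Y\tau+R+2mY\chi+4m\log(x\theta),\qquad \Phi=\frac Zm,\qquad H=\Phi-\frac PY .$$
The functions $P$, $\Phi$ and $H$ depend only on $x$ and $Y$.

**3.1. Lemma.** *On $\mathcal D$,*
$$dZ-H\,dm=\frac1Y\Big(d\tau+\frac{dR}\theta\Big).\tag{3.1}$$
*At fixed $(m,Y)$, the function $Z$ increases with $R$ from $-\infty$, and $\partial H/\partial Z=1/(RY\theta)$. Hence $H$ is increasing and concave in $Z$. Moreover $H\le Cx$, locally uniformly in $Y$.*

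*In the region $R>2m$ of a cloud,*
$$dZ-dT-H\,dm=-\frac{dt-\varphi\,dr}{\theta},\tag{3.2}$$
$$\lim_{r\to0}Z(r,t)=t_0-t\qquad(0<t<t_0).\tag{3.3}$$

*Proof.* We have $\theta_R=m/(R^2u)$ and $\theta(Y+u)=1-x^{-2}$. Therefore
$$Z_R=\frac{(Y+u)(1+x^{-2})}u+\frac{x^{-4}}{u\theta}=\frac1{u\theta}=\frac1Y\Big(\frac1u+\frac1\theta\Big).$$
This is the $dR$ component of (3.1). It also holds for $R<2m$ if we write $\log|x\theta|$ in $Z$.

Since $\theta_Y=-\theta/u$, the function $Z_Y$ is smooth across $R=2m$ and tends to $0$ with $R$. Its $R$-derivative is $\partial_Y(u\theta)^{-1}=-u^{-3}$. So
$$Z_Y=-\int_0^Ru^{-3}d\sigma=\tau_Y/Y,\tag{3.4}$$
which is the $dY$ component. The $dm$ component is Euler's identity, since $Z$ and $\tau$ are homogeneous of degree one in $(m,R)$.

Differentiation gives $H_R=1/(RYu\theta^2)$, hence the stated value of $\partial H/\partial Z$. Concavity follows because $R\theta$ increases with $R$.

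The identity $(Y^2-1)\tau+m\chi=Ru$ is checked by differentiating in $R$. It yields
$$H=(2Y-Y^{-1})\chi+4\log(x\theta)-\frac2{Y\theta}.$$
From $u(\sigma)^2\ge2m/\sigma-2m/R$ we get $\chi\le\pi x$, and so $H\le Cx$.

In a cloud, $d\tau=dt_s-dt$ and $dR=Y\varphi\,dr-u\,dt$. Substitution in (3.1) gives (3.2).

Finally, fix $t<t_0$ and let $r\to0$. Then $\tau\to t_0-t$ and $R\to0$. Since $\tau\le R\chi\le\pi Rx$, we have $x\to\infty$. Also $mx\to0$ and $(1-x^{-2})/(2Y)\le\theta\le Y$. Hence $Z-Y\tau\to0$, which is (3.3). $\square$

**3.2. Lemma.** *Let $z\in C^1(0,b]$ with $z(0^+)=0$. Suppose that $z'\le T'+Hm'$ at every point of the cloud where $R>2m$ and $Z=z(r)$. Then the equation $Z=z(r)$ defines an SHS on $(0,b]$, and the singularity is visible from $b$.*

*Proof.* On each shell, $Z$ decreases in time and tends to $-\infty$ at the horizon $t_h=t_s-\tau(m,Y,2m)$. By (3.3), for small $r$ the equation $Z=z(r)$ has a unique solution $t(r)<t_h(r)$, and $t(0^+)=t_0$. By (3.2), $dt/dr\ge\varphi>0$.

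The curve is thus increasing, and it cannot approach the horizon at any $r>0$ because $z$ is finite. The implicit function theorem continues it to $r=b$. Now (H2) holds and Remark 2.4 applies. $\square$

A *test profile* is a continuous function $\hat R(r)$ on $(0,b]$ such that $(m,Y,\hat R)\in\mathcal D$ and $\hat Hm'$ is integrable. A hat denotes evaluation at $\hat R$. This notion involves $m$ and $Y$ but not $t_s$.

**3.3. Theorem.** *The singularity of a cloud is visible from $b$ if and only if, for some test profile,*
$$T(r)\ge\hat Z(r)-\int_0^r\hat H\,dm\qquad(0<r\le b).\tag{3.5}$$
*Moreover, consider three clouds with the same $m$ and $Y$, such that $T\ge(1-q)T_0+qT_1$ pointwise for some $q\in[0,1]$. If the singularity is visible from $b$ for $T_0$ and for $T_1$, then it is visible from $b$ for $T$.*

*Proof.* Assume (3.5) and put $z=T+\int_0^r\hat H\,dm$. Then $z\ge\hat Z$, so $H\ge\hat H$ wherever $Z=z$. Lemma 3.2 applies.

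Conversely, along a singular ray (3.2) gives
$$Z(r)-Z(a)=T(r)-T(a)+\int_a^rH\,dm .$$
By (3.3) and monotonicity in time, $\limsup_{a\to0}Z(a)\le0$. The integral is therefore bounded below as $a\to0$. Since $H\le Cx\le C'm^{-1/2}$, the function $Hm'$ is integrable. Letting $a\to0$ gives (3.5), with $\hat R$ the area radius along the ray.

For the last assertion, take test profiles for $T_0$ and $T_1$. Put $\bar H=(1-q)\hat H_0+q\hat H_1$ and $z=T+\int_0^r\bar H\,dm$. Then $z\ge(1-q)\hat Z_0+q\hat Z_1$. Monotonicity and concavity give $H\ge\bar H$ wherever $Z=z$, and Lemma 3.2 applies again. $\square$

In the marginally bound case $Y\equiv1$ we have $T=t_s-t_0$, $u=1/x$ and $\tau=\frac43mx^3$. Also
$$P=\frac{2x^3(2x+1)}{3(x-1)},\qquad\frac{d\Phi}{dx}=\frac{4x^3}{x-1},\qquad\frac{dP}{d\Phi}=1-\frac1{2x(x-1)} .$$
By (3.2), outgoing rays obey
$$m\,d\Phi=dT-P\,dm.\tag{3.6}$$
The unique minimum of $P$ is at $x=(1+\sqrt3)/2$. There $P=c_*$ and $d^2P/d\Phi^2=\sqrt3/(7+4\sqrt3)$. If $\Phi_*$ is the corresponding value of $\Phi$, then
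$$P=c_*+\frac{(\Phi-\Phi_*)^2}{4\gamma_*}+O(|\Phi-\Phi_*|^3),\qquad\gamma_*=2+\frac{7\sqrt3}6.\tag{3.7}$$
For $Y\ge1$ let $c(Y)=\min_{x>1}P(x,Y)$, so that $c(1)=c_*$.

**3.4. Theorem.**

*(a) Suppose that $Y\le Y_1$ and $m'+RYY'\ge0$ throughout the cloud. If*
$$t_s(r)-t_0\ge c(Y_1)\,m(r)\qquad(0<r\le b),$$
*then the singularity is visible from $b$. For $Y\le1$ the constant is $c_*$.*

*(b) If $Y\equiv1$ and the singularity is visible from $b$, then $t_s-t_0>\frac92m$ on $(0,b]$.*

*(c) Neither $c_*$ nor $9/2$ can be improved.*

*Proof.* (a) Write $c=c(Y_1)$, and let $\Phi_1$ be the value of $\Phi$ at which this minimum is attained. We first show that $P\le c$ at every point of $\mathcal D$ with $\Phi=\Phi_1$ and $Y\le Y_1$.

Starting from such a point, increase $Y$ with $m$ and $Z$ fixed. By (3.4),
$$\frac{dR}{dY}=u\theta\int_0^R\frac{d\sigma}{u^3}>0,\qquad\frac{d\theta}{dY}=\theta\Big(\frac m{R^2}\int_0^R\frac{d\sigma}{u^3}-\frac1u\Big)<0 .$$
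The last sign follows from $1/u=\int_0^Rm\sigma^{-2}u^{-3}d\sigma$. By (3.1), $d\tau=-dR/\theta$. Hence $m\,dP=-R\,d\theta/\theta^2$, and $P$ increases.

Along this path $R$ and $u=Y-\theta$ increase, and $R$ stays bounded because $dR\le-Y_1\,d\tau$. So the path stays in a compact part of $\mathcal D$ and reaches $Y=Y_1$, where $P=c$. This proves the claim.

Now put $E=t_s-t_0-cm\ge0$ and $z=m\Phi_1+E/Y$. A shell that passes through the value $Z=z$ goes on to pass through $Z=m\Phi_1$, where $H\ge\Phi_1-c/Y$. Between these two points,
$$m'\frac{\partial H}{\partial Z}=\frac{m'}{RY\theta}\ge\frac{m'}{RY^2}\ge-\frac{Y'}Y .$$
At $Z=z$ we therefore have
$$Hm'\ge(\Phi_1-c/Y)\,m'-EY'/Y^2=z'-T',$$
and Lemma 3.2 applies.

(b) Let $A=\frac43m(x+\frac12)^3$. Along a singular ray, (3.6) gives
$$dA=\frac{(x+\frac12)^2(x-1)}{x^3}\,dT\le dT .\tag{3.8}$$
At the centre $A\le\frac{27}8\tau\to0$. Since $x>1$, we conclude that $T\ge A>\frac92m$.

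(c) Take $Y\equiv1$ and $m'>0$. Every smooth non-decreasing $T$ with $T(0^+)=0$ then defines a cloud.

Let $0<c<c_*$, and let $T=cm$ for $\delta\le m\le m(b)$, with any profile for $m<\delta$. On the outer range, a singular ray has $x$ bounded independently of $\delta$, because $A\le T$. By (3.6) and $P\ge c_*$,
$$\frac{dx}{d\log m}\le-\Big(1-\frac c{c_*}\Big)\frac{2x+1}6 .$$
For small $\delta$ this contradicts $x>1$. So the singularity is not visible from $b$.

Next fix a constant $\bar T>\frac92m(b)$. Take $T\ge c_*m$ for $m\le\delta$ and $T=\bar T$ for $m\ge\delta$. At $m=\delta$ the SHS from (a) has $Z=\bar T+O(\delta)$. As $\delta\to0$ we get $x\to\infty$ and $A/Z\to1$ there, so $A>\frac92m(b)$ for small $\delta$.

Continue the curve as a null ray. By (3.8), $A$ stays constant, so $x>1$ up to $r=b$. The whole curve satisfies condition (2) of Theorem 2.3. So the singularity is visible from $b$, with $T(b)/m(b)$ as close to $9/2$ as we please. $\square$

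**3.5. Example.** Let a ball with non-increasing density and $2m<r$ be released from rest at $R=r$. Then $Y^2=1-2m/r$, and
$$m'+RYY'=m'(1-R/r)+mR/r^2\ge0 .$$
Its singularity is therefore globally naked whenever
$$\frac\pi2\sqrt{\frac{r^3}{2m(r)}}-t_0\ \ge\ \frac{26+15\sqrt3}{3}\,m(r)\qquad(0<r\le b).$$

For marginally bound clouds, Theorem 3.4(a) strictly contains the condition of [6]. It allows $t_s$ to be constant on intervals. For a fixed profile $T\propto m^{2/3}$, it allows a total mass $27/8$ times as large.

We now turn to the local problem. The next lemma is modelled on the Kneser–Hille theory of non-oscillation [13], with Theorem 3.3 as the comparison theorem.

**3.6. Lemma.** *Let $Y\equiv1$, $m'>0$ and $s=\log(1/m)$.*

*(a) If $T\ge m(c_*-\gamma/s^2)$ near the centre for some $\gamma<\gamma_*$, the singularity is visible from some shell.*

*(b) Suppose that $T\le m(c_*-\gamma/s^2)$ near the centre for some $\gamma>\gamma_*$, or that $\liminf_{r\to0}T/m<9/2$. Then no causal curve tends to $(r,t)=(0,t_0)$ in the past.*

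*Proof.* (a) Use the test profile $\hat\Phi=\Phi_*-2\gamma_*/s$. By (3.7), the right side of (3.5) equals
$$\int_0^r\Big(\hat P-\frac{d\hat\Phi}{ds}\Big)dm=m\big(c_*-\gamma_*s^{-2}+O(s^{-3})\big).$$
So (3.5) holds for small $b$.

(b) Suppose that such a curve exists. Along it $dr/dt\le1/\varphi$, hence $dR/dt\le\theta$. Since $R\to0$ in the past, the curve has a point with $\theta>0$.

Follow the outgoing radial ray backwards from this point. By (2.3), $\theta$ stays positive. The ray cannot reach $t=t_0$ at some $r_1>0$, because by comparison the causal curve would then remain in $r\ge r_1$. So it is a singular ray. Theorem 3.4(b) now excludes $\liminf T/m<9/2$.

In the other case, Theorem 3.3 lets us assume that $T=m(c_*-\gamma/s^2)$ near the centre. Then $dT/dm\le c_*-\gamma/s^2$, and (3.6) gives
$$d\Phi/ds\ge P-c_*+\gamma/s^2>0$$
along a singular ray. Since $A\le T$, the function $\Phi$ is bounded above. It increases to a limit as $s\to\infty$, and the inequality forces this limit to be $\Phi_*$.

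Put $g=s(\Phi_*-\Phi)>0$ and fix $\gamma'\in(\gamma_*,\gamma)$. For large $s$, (3.7) gives
$$s\,\frac{dg}{ds}\le g-\frac{g^2}{4\gamma'}-\gamma\le\gamma'-\gamma<0 .$$
Thus $g\to-\infty$, a contradiction. $\square$

### 3.2. Dust-like centres without symmetry

Let $M$ and $T$ be smooth on $(0,b)$ and tend to $0$ at the centre, with $M'>0$ and $T'\ge0$. From now on the singularity forms at $t=0$, and $s=\log(1/M)$. The marginally bound cloud with these data has null slope
$$\varphi_{M,T}=\partial_r\big[(9M/2)^{1/3}(T-t)^{2/3}\big].$$

**3.7. Definition.** Consider any smooth Lorentzian metric on
$$\mathcal N=\{0<r<b,\ -\delta_0<t<T(r)\}\times S^2$$
for which $\nabla t$ is timelike and $t$ increases to the future. It has a *dust-like centre* if there is $\eta(r)=o(s^{-2})$ such that, for $t\ge0$:

- **(D1)** every future causal vector satisfies $dt\ge(1-\eta)\varphi_{M,T}|dr|$;
- **(D2)** every vector with no angular component and with $dt\ge(1+\eta)\varphi_{M,T}\,dr>0$ is causal.

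A curve in $\mathcal N$ *emanates from the singularity* if $(r,t)\to(0,0)$ along it in the past.

**3.8. Theorem.** *Let the centre be dust-like, and put $Q=s^2(c_*-T/M)$.*

*(a) If $\limsup_{r\to0}Q<\gamma_*$, a null geodesic emanates from the singularity.*

*(b) If $\liminf_{r\to0}Q>\gamma_*$, or if $\liminf_{r\to0}T/M<9/2$, no causal curve emanates from it.*

*Proof.* Put $M_\pm=M(1\pm\varepsilon s^{-2})^3$ with $\varepsilon>0$. The slope $\varphi_{M,T}$ is a combination of $M^{1/3}$ and $(M^{1/3})'$ with non-negative coefficients, and $s^{-2}$ increases with $r$. After shrinking $b$ we therefore have $M_\pm'>0$ and
$$\varphi_{M_-,T}\le(1-\eta)\varphi_{M,T},\qquad\varphi_{M_+,T}\ge(1+\eta)\varphi_{M,T}.$$
For small $\varepsilon$, the strict inequalities assumed for $(M,T)$ hold also for $(M_\pm,T)$.

By (D1), causal curves project to radial causal curves of the cloud $(M_-,T)$. So (b) follows from Lemma 3.6(b).

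For (a), let $S=\{t=0\}$, a closed acausal hypersurface of $\mathcal N$. We use three standard facts [14, Lemmas 14.13 and 14.43, Proposition 14.53].

- The domain of dependence $D(S)$ is open.
- Each point of the Cauchy horizon $H^+(S)=\overline{D^+(S)}\setminus D^+(S)$ starts a past-inextendible null geodesic contained in $H^+(S)$.
- Since $\mathcal N$ is strongly causal, a past-inextendible causal curve eventually leaves every compact set for good.

By Lemma 3.6(a), the cloud $(M_+,T)$ has a singular ray. By (D2), this ray, taken at fixed angles, is a past-inextendible causal curve of $\mathcal N$ that misses $S$. Its point $p$ on a small shell $r_1$ therefore lies outside $D(S)$.

On the segment from $S$ to $p$ with $r$ and the angles fixed, the first point outside $D(S)$ belongs to $H^+(S)$. Let $\Gamma$ be the past-inextendible null geodesic in $H^+(S)$ that starts there. Along it $0<t<T(r_1)$.

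Choose $r_1<b/3$ so small that, by (D1), no causal curve can cross $b/3\le r\le b/2$ during $0<t<T(r_1)$. Then $r\le b/2$ on $\Gamma$.

Suppose that $\inf_\Gamma t>0$. Since $t<T(r)$, we have $r\ge r_2>0$ on $\Gamma$. By (D1), the function $R_-=(9M_-/2)^{1/3}(T-t)^{2/3}$ satisfies
$$dR_-/dt\le1-\sqrt{2M_-/R_-}.$$
It therefore grows towards the past whenever $R_-<2M_-(r_2)$. So $T-t$ is bounded away from zero, and $\Gamma$ lies in a compact subset of $\mathcal N$. This is impossible.

Hence $t\to0$ along $\Gamma$. Then $r\to0$ as well, since otherwise $\Gamma$ would accumulate at a point of $S$. $\square$

In spherical symmetry $H^+(S)$ is achronal and invariant under rotations, so $\Gamma$ is radial.

### 3.3. Solutions with radial and tangential stresses

The metrics classified in [1, 2] can be written in area-radius coordinates as
$$ds^2=-\Big(YG\,dr-\frac{dR}u\Big)^2+u^2G^2dr^2+R^2d\Omega^2,\tag{3.9}$$
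where $u^2=Y^2-1+2\Psi/R$ and $G_{,R}=-Y^{-1}(1/u)_{,r}$. The functions $\Psi(r,R)$ and $Y(r,R)$ are smooth for $r>0$, $0\le R\le r$. Absence of shell crossing means $G>0$ for $R>0$. This family contains dust, dust with a cosmological constant, and the solutions with vanishing radial stress.

Put $T(r)=\int_0^rG(\rho,0)\,d\rho$. We assume that, for some $\alpha,\delta>0$ and with $\zeta=r^\delta+(R/r)^\delta$,
$$\begin{gathered}Ru^2=\alpha r^3(1+O(\zeta)),\qquad(Ru^2)_{,r}=3\alpha r^2(1+O(\zeta)),\\ Y=1+O(r^\delta),\qquad Y_{,r}=O(1),\qquad T=O(r^\delta).\end{gathered}\tag{3.10}$$
The Taylor expansions required in [1] imply (3.10) with $\delta=1$.

**3.9. Proposition.** *Under (3.10), the metric (3.9) has a dust-like centre, with $M=\alpha r^3/2$ and this $T$.*

*Proof.* Define
$$t=T(r)-\int_0^R\frac{d\sigma}{Yu},\qquad\beta=\int_0^R\frac{Y_{,r}}{Y^2u}\,d\sigma .$$
Then $dt=(G+\beta)\,dr-dR/(Yu)$, so
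$$ds^2=-Y^2(dt-\beta\,dr)^2+u^2G^2dr^2+R^2d\Omega^2 .$$
The radial null slopes are $\beta\pm uG/Y$.

Work where $r$ and $R/r$ are small, and write $\simeq$ for equality up to a factor $1+O(\zeta)$. Define $x$ by $T-t=\frac43Mx^3$, so that $\varphi_{M,T}=T'/x+\frac23M'x^2$. Integrating (3.10) in $R$ gives
$$T-t\simeq\frac2{3\sqrt\alpha}\Big(\frac Rr\Big)^{3/2},\qquad R\simeq2Mx^2,\qquad u\simeq\frac1x,\qquad G-T'\simeq\frac23M'x^3 .$$
Since $T'\ge0$, it follows that
$$\frac{uG}Y\simeq\varphi_{M,T},\qquad uG\ge\frac R{2r},\qquad\frac{|\beta|}{uG}=O(rx)=O\big(\sqrt{R/r}\big).\tag{3.11}$$
For small $b$ and $\delta_0$, the region $\mathcal N$ lies where these estimates hold, and $\nabla t$ is timelike on it. For $t\ge0$ we have $R/r=O(T^{2/3})=O(r^{2\delta/3})$. So (D1) and (D2) hold with $\eta$ bounded by a positive power of $r$. $\square$

Here $(r,t)\to(0,0)$ means $r\to0$ and $R/r\to0$, which is the approach to the central singularity described in [2, Lemma 5.6].

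**3.10. Corollary.** *Assume (3.10), and let $G(r,0)=\xi r^{n-1}(1+O(r^\delta))$ with $\xi>0$ and real $n>0$. Put $\xi_c=\frac32c_*$. A null geodesic emanates from the singularity if*
$$n<3,\qquad\text{or}\qquad n=3\ \text{ and }\ \xi\ge\alpha\xi_c .$$
*In all other cases, and whenever $T=o(r^3)$, no causal curve does.*

*Proof.* We have $T/M=\frac{2\xi}{n\alpha}r^{n-3}(1+O(r^\delta))$. At the critical value, $Q\to0<\gamma_*$. In the other listed cases $Q\to-\infty$, and in the remaining ones $Q\to+\infty$. Apply Theorem 3.8. $\square$

The critical value is thus naked, whatever the higher Taylor coefficients. The strict inequality in [1, Theorem 3.1] and [2, Theorem 5.1] should be non-strict. For rougher data with $T/M=c_*-\gamma/\log^2M$, the transition occurs at $\gamma=\gamma_*$, independently of the stresses.

### 3.4. Szekeres spacetimes

A quasi-spherical Szekeres metric is obtained from a dust cloud by replacing its spatial part with
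$$\frac{(R'+R\mu')^2}{Y^2}\,dr^2+R^2e^{2\mu}d\Omega^2,\qquad e^{-\mu}=\sqrt{1+|\mathbf v(r)|^2}+\mathbf v(r)\cdot\omega .$$
Here $\omega\in S^2$, and $\mathbf v(r)\in\mathbb R^3$ is a free function, smooth for $r>0$ (see [8]). In general this metric has no Killing fields.

**3.11. Corollary.** *Suppose that the underlying cloud satisfies (3.10), and that $r\mu'=O(r^\delta)$ uniformly in $\omega$. The latter holds if $\mathbf v$ is $C^1$ up to the centre. Then the Szekeres metric has a dust-like centre with the same $M$ and $T$. Hence Theorem 3.8 and Corollary 3.10 hold for it without change.*

*Proof.* For dust, $R'=YuG$. So in (3.9) the coefficient $uG$ of $dr$ in the second term is replaced by $uG+R\mu'/Y$. By (3.11) this multiplies it by $1+O(r^\delta)$. The angular part remains positive definite, so it does not affect (D1) or (D2). $\square$

For Taylor-expandable data with positive central density and no shell crossing, a Szekeres singularity is therefore locally naked exactly when that of its spherical counterpart is. This answers the question of [8] for such data, without axial symmetry and without restriction to marginally bound collapse.

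## 4. Discussion

The supersolution method of [1] compares slopes point by point. In retarded time it is enough to compare integrals, and the null energy condition alone makes this possible. For dust, the derivative of $T$ then drops out of the criterion. This is why one argument covers global visibility, rough data and the critical case.

The results have limits. The necessary bound $9/2$ is proved only for marginally bound clouds. Theorem 3.8 does not in general decide the cases in which $Q$ tends to $\gamma_*$ or oscillates across it, although for spherical dust Theorem 3.3 remains an exact criterion there. Without symmetry our statements are local.

Finally, Theorem 2.3 takes the spacetime as given. To apply it to a fluid whose metric is unknown, one must estimate $\kappa$ from the field equations, together with $e^\lambda/\theta$ on the slice $t=t_0$. By Lemma 2.2 these two quantities determine the answer, and Corollary 2.6 gives estimates that would suffice.
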